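\documentclass[a4paper,11pt]{amsart}
\usepackage[left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\e}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title[Nichols Presentations over $\OO_q(G/L_S)$]{Nichols Algebra Presentations for the Irreducible Quantum Flag Manifolds}
\author{Claude}
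\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The holomorphic and anti-holomorphic exterior algebras of the quantum Grassmannians are Nichols algebras of Yetter--Drinfeld modules over the quantum Levi subgroup. Krutov, \'O~Buachalla, and Strung, who proved this, conjectured the same for every irreducible quantum flag manifold $\OO_q(G/L_S)$. In this paper we show that the conjecture fails in every case other than the Grassmannians, for all real $q \notin \{-1,0,1\}$. We then ask only that the braiding preserve weights, and again give a complete answer. The exterior algebra of every quantum quadric is the Nichols algebra of an explicit braiding of Hecke type. For the remaining Lagrangian Grassmannians and spinor varieties, and for the two exceptional spaces, no weight-preserving braiding gives a Nichols algebra presentation.
\end{abstract}

\maketitle

\section{Introduction}

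The exterior algebra of a vector space is determined by a single operator, the flip of two tensor factors. The flip supplies its relations, its coproduct, and its contraction operators. Replacing the flip by an arbitrary solution of the braid equation leads to the notion of a Nichols algebra. These algebras are basic to the classification of pointed Hopf algebras \cite{AS}, and they entered noncommutative geometry through Woronowicz's construction of higher forms for a bicovariant differential calculus \cite{Wor}. It is therefore natural to ask whether the exterior algebras of quantum homogeneous spaces arise in the same way.

The main test case is the family of irreducible quantum flag manifolds $\OO_q(G/L_S)$. Heckenberger and Kolb showed that each of these has a canonical de Rham complex of classical dimension \cite{HK,HKdR}. The fibres of its holomorphic and anti-holomorphic parts are quantum exterior algebras $\Lambda_q(V)$ in the sense of Berenstein and Zwicknagl \cite{BZ,Zw}, and they underlie the Dolbeault--Dirac operators of \cite{KTS}. For the quantum Grassmannians, Krutov, \'O~Buachalla, and Strung proved that $V$ is a Yetter--Drinfeld module over $\OO_q(L_S)$ whose Nichols algebra is isomorphic to $\Lambda_q(V)$ as a comodule algebra. They conjectured that this extends to all irreducible quantum flag manifolds \cite[\textsection5]{KOS}. Solutions of the braid equation attached to these calculi have since been studied by means of bimodule connections \cite{CDOR}, but to our knowledge no further case of the conjecture has been decided.

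In this paper we decide all the remaining cases. By \textbf{Theorem~\ref{thm:covariant}}, the algebra $\Lambda_q(V)$ is the Nichols algebra of a $U_q(\fl_S)$-linear braiding only for the Grassmannians. The proof requires no explicit form of the braiding. Outside the Grassmannians the exterior square of $V$ is irreducible, so Schur's lemma reduces both the braiding and its partial trace to one scalar each. The first scalar is fixed by the two highest weights, and the second by the vanishing of forms above the top degree. The resulting quantum dimensions are those of a projective space, which is impossible.

This leaves open the possibility that covariance is simply too much to ask, and for the quadrics this is so. In \textbf{Theorem~\ref{thm:quadric}} we present the exterior algebra of every quantum quadric as the Nichols algebra of a Hecke braiding which commutes with the maximal torus. We then show in \textbf{Theorem~\ref{thm:main}} that nothing more is gained: a weight-preserving Nichols presentation exists if and only if $G/L_S$ is a Grassmannian or a quadric. In each of the other cases the weight polytope of $V$ has proper faces of quadric type. We use the weights lying outside such a face to produce symmetries of the braiding on the face, and these turn out to be more than a quadric can support.

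\subsection{Summary of the Paper}

In \textsection\ref{sec:pre} we recall Nichols algebras and quantum exterior algebras, pass to a dual form of the problem, and show that it restricts to faces of the weight polytope.

In \textsection\ref{sec:cov} we treat covariant braidings and disprove the conjecture.

In \textsection\ref{sec:quad} we construct the Hecke braidings of the quadrics. We then describe a general weight-preserving braiding of a quadric, in as much detail as is needed later.

In \textsection\ref{sec:rest} we apply this description to the Lagrangian, spinor, and exceptional cases. The relevant modules are listed in Appendix~\ref{app}.

\section{Preliminaries}\label{sec:pre}

All vector spaces are complex, and $q \in \mathbb{R}\setminus\{-1,0,1\}$. For an operator $R$ on a tensor square, $R_i$ denotes its action in positions $i$ and $i+1$ of a higher tensor power.

\subsection{Nichols Algebras}\label{ss:nichols}

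A \emph{braiding} on a vector space $V$ is an invertible operator $\sigma$ on $V\otimes V$ satisfying $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$. Its \emph{Nichols algebra} $\mathfrak{B}(V,\sigma)$ is the quotient of the tensor algebra $T(V)$ by the kernels of the braided symmetrisers. We need just two facts. The space of relations of degree two is $\ker(1+\sigma)$. If $\sigma$ is of \emph{Hecke type}, that is $(\sigma+1)(\sigma-p)=0$, and $p$ is not a root of unity, then these relations generate all the others \cite[Proposition 3.4]{AS}.

\subsection{Quantum Exterior Algebras}

Let $\mathfrak{g}$ be a complex simple Lie algebra, with short roots of square length $2$. We follow \cite{KS} for $U_q(\mathfrak{g})$. Thus $K_i$ acts on a vector of weight $\lambda$ by $q^{(\alpha_i,\lambda)}$, and
\[
\Delta(E_i)=E_i\otimes K_i+1\otimes E_i,\qquad \Delta(F_i)=F_i\otimes 1+K_i^{-1}\otimes F_i .
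\]
An irreducible quantum flag manifold is specified by a simple root $\alpha_x$ with coefficient $1$ in the highest root. Let $S$ be the set of the other simple roots, $\fl_S$ the associated Levi subalgebra, and $\fk$ its semisimple part. We write
\[
Q:=q^{-(\alpha_x,\alpha_x)/2},\qquad P:=Q^2 .
\]

Let $V$ be either the holomorphic or the anti-holomorphic cotangent space of the Heckenberger--Kolb calculus. It is an irreducible $U_q(\fl_S)$-module with one-dimensional weight spaces, and we put $N:=\dim V$. The module $V\otimes V$ is multiplicity-free. Hence it has unique submodules $S^2_qV$ and $\Lambda^2_qV$ with the characters of the classical symmetric and exterior squares. The fibre of the corresponding half of the Dolbeault complex is
\[
\Lambda_q(V):=T(V)/\langle S^2_qV\rangle ,
\]
and its component of degree $k$ has the character of the classical $k$-th exterior power \cite{HKdR,Zw,KTS}. Other left and right conventions replace this algebra by its opposite. This does not affect our results, since a braiding can be conjugated by the flip.

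\begin{defn}
A \emph{Nichols presentation} of $\Lambda_q(V)$ is a braiding $\sigma$ on $V$ such that $\mathfrak{B}(V,\sigma)$ and $\Lambda_q(V)$ are the same quotient of $T(V)$. It is \emph{covariant} if $\sigma$ is a $U_q(\fl_S)$-module map, and \emph{weight-preserving} if $\sigma$ commutes with all the $K_i$.
\end{defn}

A Yetter--Drinfeld structure of the kind conjectured in \cite{KOS} gives a covariant Nichols presentation. Indeed, its braiding is a comodule map. Moreover, $U_q(\fl_S)$ has a central grouplike element acting on $V$ by a non-zero power of $q$ (see \cite[\textsection4.4, \textsection4.8]{DKOSS}). Hence a comodule algebra isomorphism $\mathfrak{B}(V,\sigma)\simeq\Lambda_q(V)$ preserves degrees, and by Schur's lemma it is a scalar in degree one.

From now on, unless stated otherwise, $G/L_S$ is not a Grassmannian. Then $\Lambda^2_qV$ is irreducible, as can be seen from Appendix~\ref{app}.

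\subsection{Admissible Braidings}\label{ss:adm}

Let $W:=V^*$ and $\RR:=\Lambda^2_qW$. Pair $W\otimes W$ with $V\otimes V$ by $\langle f\otimes g,v\otimes w\rangle=f(w)g(v)$. The annihilator of $S^2_qV$ is a submodule with the character of $\RR$, so it equals $\RR$. For $R:=-\sigma^*$, the condition $\ker(1+\sigma)=S^2_qV$ therefore becomes $\im(1-R)=\RR$.

\begin{defn}
A braiding $R$ on $W$ is \emph{admissible} if it preserves weights and $\im(1-R)=\RR$.
\end{defn}

Thus every weight-preserving Nichols presentation gives an admissible braiding. The centre of $\fl_S$ acts by scalars, so we regard $W$ as a $U_q(\fk)$-module. If $R$ is admissible, then so is $R^{-1}$, and the braid equation gives
\begin{equation}\label{eq:move}
R_2R_1(W\otimes\RR)=\RR\otimes W,\qquad R_1R_2(\RR\otimes W)=W\otimes\RR .
\end{equation}

There is one further symmetry. Let $w_0$ be the longest element of the Weyl group of $\fk$. The automorphism $E_i\leftrightarrow F_i$, $K_i\mapsto K_i^{-1}$ reverses the coproduct, and its composition with the diagram automorphism $-w_0$ fixes the isomorphism class of $W$. This yields a bijection $\iota:W\to W$, taking weight $\lambda$ to weight $w_0\lambda$, such that $J(v\otimes w):=\iota w\otimes\iota v$ preserves $\RR$. Hence $R^\sharp:=JRJ^{-1}$ is admissible whenever $R$ is.

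\subsection{Faces}

A \emph{face} $\Phi$ is the set of weights of $W$ on which some real linear functional $f$ is maximal. It is \emph{standard} if $f$ can be taken dominant. Let $W_\Phi$ be the sum of the corresponding weight spaces, and put $\RR_\Phi:=\RR\cap(W_\Phi\otimes W_\Phi)$. Since $W_\Phi\otimes W_\Phi$ is a sum of weight spaces of $W\otimes W$, an admissible $R$ restricts to a braiding on $W_\Phi$, for which $1-R$ has image $\RR_\Phi$.

If $\Phi$ is standard, then $W_\Phi$ is an irreducible module over the Levi subalgebra determined by $f$, and $\RR_\Phi=\Lambda_q^2W_\Phi$ by comparison of characters. The other faces reduce to these.

\begin{lem}\label{lem:face}
For every face $\Phi$ there are a standard face $\Psi$, a Weyl group element $u$ with $u\Psi=\Phi$, and a bijection $\theta:W_\Psi\to W_\Phi$ taking weight $\lambda$ to weight $u\lambda$, such that $(\theta\otimes\theta)\RR_\Psi=\RR_\Phi$. Moreover, $u$ preserves the sign of each root which is a difference of elements of $\Psi$.
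\end{lem}

\begin{proof}
Any functional is reached from a dominant one by steps $f\mapsto s_if$ with $f(\alpha_i)>0$, so it suffices to treat one step. Here $E_i$ kills the face of $f$. For a weight vector $v$ of this face, let $n:=(\mathrm{wt}\,v,\alpha_i^\vee)$ and define $\theta v:=F_i^{(n)}v$, using the divided power. The $q$-binomial formula gives $F_i^{(n+n')}(v\otimes v')=\theta v\otimes\theta v'$. So $\theta\otimes\theta$ maps relations to relations, and it is onto because the character of $\RR$ is Weyl invariant. Finally, a difference of two weights of the face is killed by $f$, so it is not $\pm\alpha_i$.
\end{proof}

\subsection{The Quantum Euclidean Relations}\label{ss:euclid}

Let $W$ be the vector representation of $U_q(\so_N)$, where $N=2m$ or $N=2m+1$. Choose a weight basis $x_a$ indexed by $\pm1,\dots,\pm m$, and also by $0$ if $N$ is odd. We arrange that $x_a$ and $x_{-a}$ have opposite weights, and that $\mathrm{wt}\,x_a-\mathrm{wt}\,x_b$ is a positive root for $a<b$, $a\neq-b$. We call $|a|$ the \emph{level} of $a$. Put $z_a:=x_a\otimes x_{-a}$, with $z_0:=0$ for even $N$. After rescaling the basis, $\RR$ is spanned by
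\begin{gather*}
x_a\otimes x_b-Q\,x_b\otimes x_a\qquad(a<b,\ a\neq-b),\\
u_1:=z_{-1}-z_1-z_0,\qquad u_{j+1}:=z_{-j-1}-z_{j+1}-(z_{-j}-Pz_j)\qquad(1\le j<m).
\end{gather*}
These are the relations of quantum Euclidean space \cite{FRT}, \cite[\textsection9.3]{KS}. The second line is obtained by applying each $F_i$ to the relation of weight $\alpha_i$. For even $N$, the span is unchanged if the indices $\pm1$ are interchanged.

The zero weight space $\RR_0$ also has the basis
\begin{equation}\label{eq:r}
r_j:=u_1+\dots+u_j=z_{-j}-z_j-\omega_{j-1},\qquad\text{where }\ \omega_j:=z_0+(1-P)(z_1+\dots+z_j).
\end{equation}
Since $P\ne1$, we have the following.

\begin{lem}\label{lem:top}
Let $j$ be the highest level occurring in a non-zero element of $\RR_0$. Its component of level $j$ is a multiple of $z_{-j}-z_j$. If $j\geq2$, its component of level $j-1$ is non-zero.
\end{lem}

\section{Covariant Braidings}\label{sec:cov}

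We begin with a constraint on the two-dimensional weight spaces of $W\otimes W$, which is used throughout the paper. We then combine it with Schur's lemma to settle the conjecture.

\subsection{Adjacent Weights}

Let $R$ be admissible. For weight vectors $x_a,x_b,x_c$ we write $\ket{a,b}$ and $\ket{a,b,c}$ for their tensor products. By the \emph{entry} $y\to y'$ of the braid equation we mean the equality of the coefficients of $y'$ in $R_1R_2R_1y$ and $R_2R_1R_2y$.

Call $a$ and $b$ \emph{adjacent} if $\ket{a,b}$ and $\ket{b,a}$ form a basis of a weight space, at least one of $\ket{a,a}$ and $\ket{b,b}$ spans a weight space, and $\RR$ contains an element $\ket{a,b}-q_{ab}\ket{b,a}$ with $q_{ab}\neq0$. Then $q_{ba}=q_{ab}^{-1}$, and there is a scalar $t_{ab}$ such that
\[
R\ket{a,b}=h_{ab}\ket{a,b}+g_{ab}\ket{b,a},\qquad h_{ab}:=1-t_{ab},\quad g_{ab}:=q_{ab}t_{ab}.
\]
In the setting of \textsection\ref{ss:euclid}, indices $a<b$ with $a\neq-b$ are adjacent, and $q_{ab}=Q$.

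\begin{lem}\label{lem:edge}
For adjacent $a$ and $b$ we have $h_{ab}h_{ba}=0$ and $g_{ab}g_{ba}\neq0$. Inverting $R$ replaces $t_{ab}$ by $t_{ba}^{-1}$.
\end{lem}

\begin{proof}
Say $\ket{a,a}$ spans its weight space. This weight does not occur in $\RR$, so $R$ fixes $\ket{a,a}$. The entries $\ket{a,a,b}\to\ket{a,b,a}$ and $\ket{b,a,a}\to\ket{a,b,a}$ give
\[
g_{ab}h_{ab}h_{ba}=g_{ba}h_{ab}h_{ba}=0 .
\]
As $\im(1-R)=\RR$, the scalars $g_{ab}$ and $g_{ba}$ are not both zero. So $h_{ab}h_{ba}=0$, and the determinant of the block is $-g_{ab}g_{ba}$, which must be non-zero. The last claim follows by inverting the block.
\end{proof}

We define
\[
p_{ab}:=t_{ab}t_{ba},\qquad s_{ab}:=t_{ab}/t_{ba},
\]
and call $p_{ab}$ the \emph{label} of the pair. The eigenvalues of the block are $1$ and $-p_{ab}$. Inverting $R$ inverts $p_{ab}$ and preserves $s_{ab}$.

\subsection{The Quantum Dimension Obstruction}

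The trace computation in the next proof is the usual one for Markov traces and Hecke symmetries, see \cite{Wenzl,Gur}.

\begin{prop}\label{prop:nocov}
No admissible braiding on $W$ is a $U_q(\fk)$-module map.
\end{prop}

\begin{proof}
Suppose that $R$ is one. By Schur's lemma it acts as $1$ on $S^2_qW$, and as a scalar $-p$ on the irreducible module $\RR$.

Let $v_0$ be a highest weight vector, and let $v_1=F_iv_0\neq0$, so that $K_i^{-1}v_0=Qv_0$. Then $v_0\otimes v_1-Qv_1\otimes v_0$ lies in $\RR$, while $R$ fixes $F_i(v_0\otimes v_0)=v_1\otimes v_0+Qv_0\otimes v_1$. This gives $t_{10}=Pt_{01}$. By Lemma~\ref{lem:edge} one of these two scalars is $1$, so $p=P^{\pm1}$. Inverting $R$ if necessary, we have $(R-1)(R+P)=0$.

Write $[k]:=(Q^k-Q^{-k})/(Q-Q^{-1})$ and $U:=Q^{-1}(R+P)$. The operators $R_i$ represent a semisimple Hecke algebra on $W^{\otimes k}$. Its antisymmetrising idempotents are given by
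\[
a_1=1,\qquad a_{k+1}=a_k-\frac{[k]}{[k+1]}\,a_kU_ka_k .
\]
The kernel of $a_k$ is $\sum_i\im U_i$, so its image is isomorphic to the component of degree $k$ of $\Lambda_q(W)$.

Let $\rho$ be the half-sum of the positive roots of $\fk$. Let $K=K_{2\rho}^{\pm1}$ be the element defining the quantum trace, for which the partial trace over the last factor takes module maps to module maps. Since $W$ is irreducible, the partial quantum trace of $U$ is a scalar $\xi$. The numbers $\delta_k:=\tr(K^{\otimes k}a_k)$ therefore satisfy
\[
\delta_{k+1}=\delta_k\Big(\delta_1-\frac{[k]}{[k+1]}\,\xi\Big).
\]
On the other hand, $\Lambda_q(W)$ has classical character, so $\delta_k$ is the $k$-th elementary symmetric function of the eigenvalues of $K$ on $W$. In particular $\delta_N\neq0$ and $\delta_{N+1}=0$, which forces $\xi=\delta_1[N+1]/[N]$. Using $[N][k+1]-[N+1][k]=[N-k]$ we get
\[
\delta_k=\zeta^k\,\frac{[N][N-1]\cdots[N-k+1]}{[1][2]\cdots[k]},\qquad\zeta:=\frac{\delta_1}{[N]} .
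\]
By the $q$-binomial theorem, the eigenvalues of $K$ are $\zeta Q^{N-1},\zeta Q^{N-3},\dots,\zeta Q^{1-N}$. They are thus distinct, and their ratios are integer powers of $P$.

If $\mathfrak{g}$ is of type $D$ or $E$, then $W$ has two weights of the same height, and so $K$ has a repeated eigenvalue. (These are the weights of $x_{\pm1}$ in the standard quadric face listed in Appendix~\ref{app}.) If $\mathfrak{g}$ is of type $B$ or $C$, then two weights of $W$ differ by a short simple root, and the corresponding ratio is $Q^{\pm1}$. In both cases we have a contradiction.
\end{proof}

The Grassmannians have covariant presentations by the main theorem of \cite{KOS}, so we obtain our first result.

\begin{thm}\label{thm:covariant}
Let $\OO_q(G/L_S)$ be any irreducible quantum flag manifold. Then $\Lambda_q(V)$ has a covariant Nichols presentation if and only if $G/L_S$ is a Grassmannian. In particular, the conjecture of Krutov, \'O~Buachalla, and Strung fails for every other irreducible quantum flag manifold.
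\end{thm}

\section{The Quantum Quadrics}\label{sec:quad}

In this section $W$ is the vector representation of $U_q(\so_N)$, with the notation of \textsection\ref{ss:euclid}. Note that $\ket{a,b}\mapsto\ket{-b,-a}$ preserves $\RR$ and fixes each $z_a$. Conjugating by this map preserves admissibility and replaces $t_{ab}$ by $t_{-b,-a}$. We call this operation \emph{reflection}. In the first two subsections we omit tensor symbols.

\subsection{A Braiding of Hecke Type}

For $N=3$ the operator constructed below is a Cremmer--Gervais matrix \cite{CG}, and for even $N$ it is a glueing in the sense of \cite{MM}. In general it is modelled on the quantised Belavin--Drinfeld solutions of \cite{GGS,Sch}. What we need is the identification of its relations with $\RR$, and we verify this together with the braid equation.

\begin{prop}\label{prop:hecke}
There is an admissible braiding $R$ on $W$ with $(R-1)(R+P)=0$.
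\end{prop}

\begin{proof}
Let $W^{(j)}$ be the span of the $x_a$ with $|a|\le j$. By induction on $j$ we construct a weight-preserving braiding on $W^{(j)}$ such that $R^2=(1-P)R+P$, the image of $1-R$ is $\RR\cap(W^{(j)}\otimes W^{(j)})$, and
\begin{equation}\label{eq:star}
R_1(w\,\omega_j)=R_2(\omega_j\,w),\qquad\text{for all }w\in W^{(j)}.
\end{equation}
For $j=0$ take the identity. Given $R$ on $W^{(j)}$, put $a:=x_{-j-1}$, $d:=x_{j+1}$, and $\omega:=\omega_j$. We write $\omega=\omega'\omega''$, with summation understood. Let $R$ fix $aa$ and $dd$, and for $w\in W^{(j)}$ define
\begin{align*}
R(aw)&=Q\,wa, & R(wa)&=Q\,aw+(1-P)\,wa,\\
R(wd)&=Q\,dw, & R(dw)&=Q\,wd+(1-P)\,dw,\\
R(ad)&=da+\omega, & R(da)&=P\,ad+(1-P)\,da-PR^{-1}\omega .
\end{align*}
The quadratic relation holds on $aw$, $wd$, and $ad$, hence on their images, and so everywhere. We have $(1-R)(ad)=r_{j+1}$, and $(1-R)(da)$ equals $-Pr_{j+1}$ modulo the relations of $W^{(j)}$. So $1-R$ has the required image.

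Let $B:=R_1R_2R_1-R_2R_1R_2$. The quadratic relation gives
\[
BR_1=(1-P-R_2)B,\qquad BR_2=(1-P-R_1)B,
\]
so $\ker B$ is stable under $R_1$ and $R_2$. Call a word of length three \emph{ordered} if its letters $a$ come first and its letters $d$ come last. Every word is obtained from a multiple of an ordered one by applying $R_1$ and $R_2$, modulo words with fewer letters $a$ and $d$. It is thus enough to show that $B$ kills ordered words. This is immediate for those which do not contain both $a$ and $d$. Next,
\[
R_1R_2R_1(awd)=P\,dwa+QR_1(w\omega),\qquad R_2R_1R_2(awd)=P\,dwa+QR_2(\omega w),
\]
and these agree by \eqref{eq:star}. Finally,
\[
R_1R_2(aad)=daa+\omega a+Q\,\omega'a\omega'',\qquad R_2R_1(add)=dda+d\omega+Q\,\omega'd\omega''
\]
are fixed by $R_2$ and $R_1$ respectively, because $P=Q^2$. Hence $B(aad)=B(add)=0$.

It remains to check \eqref{eq:star} for $\omega_{j+1}=\omega+(1-P)da$. For $w\in W^{(j)}$ it follows from $R_1(wda)=Q\,dwa=R_2(daw)$. For the vectors $a$ and $d$, both sides are equal to
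\[
Q\,\omega'a\omega''+(1-P)(\omega a+daa)\quad\text{and}\quad Q\,\omega'd\omega''+(1-P)(d\omega+dda),
\]
respectively.
\end{proof}

The braiding $\sigma=-R^*$ satisfies $(\sigma+1)(\sigma-P)=0$ and $\ker(1+\sigma)=S^2_qV$. By \textsection\ref{ss:nichols} this gives the following.

\begin{thm}\label{thm:quadric}
For every quantum quadric, $\Lambda_q(V)$ has a weight-preserving Nichols presentation of Hecke type.
\end{thm}

\subsection{The Three-Dimensional Case}

For $N=3$ write $a,w,d$ for $x_{-1},x_0,x_1$, and use the same letters as indices. Thus $r_1=ad-da-ww$.

\begin{lem}\label{lem:conic}
For $N=3$, the only admissible braidings are that of Proposition~\ref{prop:hecke} and its inverse.
\end{lem}

\begin{proof}
Write $R(ad)=ad-\lambda r_1$, $R(da)=da+\mu r_1$, and $R(ww)=ww+\nu r_1$. By \eqref{eq:move}, in $R_2R_1(a\,r_1)$ the coefficient of $aad$ vanishes, and those of $daa$ and $wwa$ agree. In $R_1R_2(r_1a)$ the coefficient of $daa$ vanishes, and those of $aad$ and $aww$ are opposite. This gives
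\[
(1-\lambda)(1-\mu)=h_{aw}\nu=h_{wa}\nu,\qquad\lambda t_{wa}=g_{aw}^2,\qquad\mu t_{aw}=g_{wa}^2 .
\]
By reflection we also have $\lambda t_{dw}=g_{wd}^2$ and $\mu t_{wd}=g_{dw}^2$.

Inverting $R$ if necessary, assume that $t_{aw}=1$, and put $t:=t_{wa}$. Then $\lambda=P/t$ and $\mu=t^2/P$, and one of them is $1$. So $t\neq1$ and $\nu=0$. The entry $awd\to wad$ of the braid equation now reads $(1-\lambda)(h_{wa}-h_{wd})=0$.

If $\lambda\ne1$, then $\mu=1$, $t_{wd}=t$, and $t_{dw}=1$. This gives both $t^2=P$ and $t=P^{-1}$, which is impossible. So $\lambda=1$ and $t=\mu=P$. The reflected equations become $t_{dw}=Pt_{wd}^2$ and $t_{dw}^2=P^2t_{wd}$. These exclude $t_{dw}=1$, so $t_{wd}=1$ and $t_{dw}=P$.
\end{proof}

\subsection{Some Identities for the Even Quadrics}

For the rest of this section $N=2m\geq6$, and $R$ is any admissible braiding. Define scalars $c_{kl}$ by
\[
Rz_k=\sum_l c_{kl}\,z_{-l}.
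\]
For $y$ of weight zero, $y_l$ denotes its coefficient of $z_l$. For indices of different levels we draw an arrow $a\to b$ if $h_{ab}\neq0$, and say that $a$ and $b$ are \emph{joined}. By Lemma~\ref{lem:edge} there is at most one arrow between two indices. The next lemma is familiar from the study of charge-conserving braidings, see \cite{MR}.

\begin{lem}\label{lem:tri}
Let $a,b,c$ have three distinct levels. If two of the three pairs are joined, then all are joined, their labels agree, and the arrows do not form a cycle.
\end{lem}

\begin{proof}
The entries $\ket{a,b,c}\to\ket{b,a,c}$ and $\ket{a,b,c}\to\ket{a,c,b}$ give
\[
h_{ab}h_{bc}+h_{ba}h_{ac}=h_{ac}h_{bc},\qquad h_{ab}h_{bc}+h_{ac}h_{cb}=h_{ab}h_{ac}.
\]
If $a\to b\to c$, these say that $h_{ab}=h_{ac}=h_{bc}$. If two arrows have a common target, or a common source, they show that the third pair is joined. There is then a directed path of length two, and the first case applies.
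\end{proof}

For a level $j\neq|k|$ put $O_k(j):=t_{kj}t_{k,-j}$.

\begin{lem}\label{lem:ids}
The following hold.
\begin{enumerate}
\item If $|k|\ne|l|$ and $c_{kl}\neq0$, then $c_{kk}t_{lk}=g_{kl}g_{k,-l}$ and $c_{ll}=g_{k,-l}\,q_{-k,-l}$.

\item If $i,k,l$ have distinct levels and $c_{il}\neq0$, then $k$ is joined to both or neither of $i$ and $l$.

\item For an index $k$ and $\rho\in\RR_0$, let
\[
y:=\rho_kz_k+c_{k,-k}\rho_{-k}z_{-k}+\sum_{|l|\neq|k|}h_{kl}\rho_lz_l .
\]
Then $(Ry)_k=0$. If $\rho_{-k}=0$, then also $(Ry)_l=-t_{kl}h_{k,-l}\rho_l$ for $|l|\neq|k|$.

\item The product $p_{kj}p_{k,-j}$ does not depend on $j$. The function $O_k$ is constant on the levels below $|k|$, and on the levels above $|k|$. For $j<|k|<j'$ we have $O_k(j)=P^{\sgn k}O_k(j')$.

\item Suppose that for some $i\in\{\pm m\}$ we have $h_{il}c_{l,-i}=0$ for both $l=\pm(m-1)$. Then there is a $k\in\{\pm m\}$ with $c_{kk}=1$, $c_{k,-k}=0$, and $c_{kl}\neq0$ for some $l$ of level $m-1$. Moreover,
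\begin{equation}\label{eq:outer}
t_{lk}=P^{-\sgn k}\,t_{kl}t_{k,-l},\qquad\text{whenever }|l|<m\text{ and }c_{kl}\neq0 .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(i) The entries $\ket{k,k,-k}\to\ket{-l,l,k}$ and $\ket{k,-l,-k}\to\ket{-l,-l,l}$ are
\[
c_{kl}c_{kk}=c_{kl}(g_{k,-l}g_{kl}+c_{kk}h_{lk}),\qquad
c_{kl}g_{k,-l}=c_{kl}(h_{-l,-k}g_{k,-l}+g_{-l,-k}c_{ll}).
\]

(ii) The entries $\ket{k,i,-i}\to\ket{-l,k,l}$ and $\ket{i,k,-i}\to\ket{-l,l,k}$ give
\[
g_{k,-l}(h_{ki}-h_{kl})c_{il}=g_{lk}c_{ik}c_{kl},\qquad
g_{k,-i}(h_{lk}-h_{ik})c_{il}=g_{ik}c_{ik}c_{kl}.
\]
If $k$ were joined to just one of $i$ and $l$, then exactly one of the two left-hand sides would vanish. This is impossible, since the right-hand sides vanish together.

(iii) By \eqref{eq:move}, the vector $R_2R_1(x_k\otimes\rho)$ lies in $\RR\otimes W$. Its part with first factor $x_k$ is $x_k\otimes Ry$. The coefficient of $\ket{k,k,-k}$ must vanish, so $(Ry)_k=0$. If $\rho_{-k}=0$, the whole vector is
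\[
x_k\otimes Ry+\sum_{|l|\ne|k|}\rho_lg_{kl}\big(h_{k,-l}\ket{l,k,-l}+g_{k,-l}\ket{l,-l,k}\big).
\]
The terms with last factor $x_{-l}$ give the formula for $(Ry)_l$. The terms with last factor $x_k$ give
\begin{equation}\label{eq:zeta}
(Ry)_{-k}\,z_k+\sum_{|l|\neq|k|}\gamma_{|l|}\rho_lz_l\in\RR_0,\qquad\text{where }\gamma_j:=g_{kj}g_{k,-j}.
\end{equation}

(iv) Let $j<j'$ be consecutive among the levels other than $|k|$. If $j'=j+1$, take $\rho=u_{j+1}$. If $j'=j+2$, take $\rho=u_{j+1}+cu_{j+2}$, with $c$ chosen so that $\rho_{-k}=0$. Subtracting $\gamma_{j'}\rho$ from \eqref{eq:zeta}, we find that $\RR_0$ contains the sum of $(\gamma_{j'}-\gamma_j)(z_{-j}-Pz_j)$ and a multiple of $z_k$. Lemma~\ref{lem:top} gives $\gamma_j=\gamma_{j'}$.

Thus $g_{kj}g_{k,-j}$ is independent of $j$, and by reflection so is $g_{jk}g_{-j,k}$. Their product is $p_{kj}p_{k,-j}$. The claims about $O_k$ follow, since $q_{kj}q_{k,-j}$ equals $P^{-\sgn k}$ for $j<|k|$, and equals $1$ for $j>|k|$.

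(v) Lemma~\ref{lem:top} gives $c_{k,-k}=1-c_{kk}$ for $k=\pm m$. Apply (iii) to the index $i$ and $\rho=u_m$. By hypothesis the terms of level $m-1$ do not contribute, and we get $(1-c_{mm})(1-c_{-m,-m})=0$. Choose $k=\pm m$ with $c_{kk}=1$. Then $(1-R)z_k$ has highest level $m$, so its component of level $m-1$ is non-zero. Equation \eqref{eq:outer} is the first identity of (i).
\end{proof}

We note one more consequence of Lemma~\ref{lem:top}. If $(1-R)z_k$ has highest level $j>|k|$, then $c_{kj}$ and $c_{k,-j}$ are both non-zero. By Lemma~\ref{lem:ids}(i) we then have
\begin{equation}\label{eq:outward}
t_{jk}=t_{-j,k}.
\end{equation}

\subsection{The Type of an Admissible Braiding}

We can now determine the scalars $t_{ab}$.

\begin{prop}\label{prop:type}
After interchanging the indices $\pm1$ if necessary, there is an $s\in\{P^{-1},1,P\}$ such that, for $a<b$ with $a\neq-b$,
\[
s_{ab}=\begin{cases}P^{-1},&\text{if $a$ and $b$ have the same sign},\\ s,&\text{if }a<0<b.\end{cases}
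\]
All pairs of negative indices have the same label, which is $P$ or $P^{-1}$. If $s\neq1$, then all pairs have this label.
\end{prop}

We call $s$ the \emph{type} of $R$. It is unchanged by inversion. In type $P^{-1}$ the statement holds for both namings of the indices $\pm1$.

\begin{proof}
Call a level $j$, and its two indices, \emph{intermediate} if $1<j<m$. By Lemma~\ref{lem:ids}(iv), an intermediate index is joined to some other index. We examine the connected components $C$ of the graph of joined pairs.

Suppose that $C$ meets exactly two levels. Comparing with a third level, we see that $p_{kj}p_{k,-j}=1$ for $k\in C$ and all $j$. So $C$ contains all four indices of its two levels. By Lemma~\ref{lem:ids}(ii), $c_{il}=0$ if exactly one of $i,l$ lies in $C$. Hence $\RR_0$ splits along a proper partition of the levels. Some $u_{j+1}$ straddles this partition, giving $z_{-j}-Pz_j\in\RR_0$. This contradicts Lemma~\ref{lem:top}.

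Suppose that $C$ meets at least three levels. Then it contains a path on three distinct levels, and hence a triangle. Adding one index at a time and using Lemma~\ref{lem:tri}, we see that any two indices of $C$ of different levels are joined, with a common label $p$. As $C$ contains an intermediate index, $P$ is a power of $p$, so $p$ is not a root of unity. The first claim of Lemma~\ref{lem:ids}(iv) now shows that $C$ meets every level in the same number of indices. Only two cases remain.

\smallskip
\emph{Case 1: there are two components, each with one index of every level.} Let $C$ be one of them. By Lemma~\ref{lem:ids}(iv), its index of level $m$ is a source or a sink. An intermediate $k\in C$ either has arrows to exactly the lower levels, in which case $p=P^{\sgn k}$, or to exactly the higher levels, in which case $p=P^{-\sgn k}$. The index of level $m$ decides which alternative occurs. So all intermediate indices of $C$ have the same sign $\epsilon$, and $s_{ab}=P^{\epsilon}$ for $a,b\in C$ with $|a|>|b|$.

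By Lemma~\ref{lem:ids}(ii), $c_{il}=0$ when $i$ and $l$ have different levels and lie in different components. For $|l|<m$ we have $c_{lm}=-c_{l,-m}$, so both vanish, and Lemma~\ref{lem:ids}(v) applies. It provides $k=\pm m$ and $l=\pm(m-1)$ in one component, with $s_{kl}=P^{\sgn k}$. Thus $k$ and $l$ have the same sign. After renaming $\pm1$, the components consist of the negative and the positive indices, and $s=1$.

\smallskip
\emph{Case 2: the graph is connected.} Let $o_k^-$ be the number of arrows from $k$ to any one lower level, and $o^+_k$ the number to any one higher level. By Lemma~\ref{lem:ids}(iv) these are well defined, and for intermediate $k$ we have $o^-_k-o_k^+=e\sgn k$, where $p^e=P$. Inversion reverses the arrows, so we may assume that $e\in\{1,2\}$. We use freely that arrows among three distinct levels are transitive.

If $e=2$, then $m\to2\to1$ and $1\to-2\to m$, giving arrows in both directions between $1$ and $m$. So $e=1$ and $p=P$. For an intermediate level $j$, the pair $(o^-,o^+)$ is therefore $(2,1)$ or $(1,0)$ at $j$, and $(0,1)$ or $(1,2)$ at $-j$.

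Suppose that it is $(2,1)$ at $j$ and $(1,2)$ at $-j$. Some $u$ of level $m$ has $u\to j$. Then $-j\to u\to\pm1$, contradicting $o^-_{-j}=1$. Suppose that it is $(1,0)$ at $j$ and $(0,1)$ at $-j$. Some $u$ of level $m$ has $-j\to u$. Then $\pm1\to u\to j$, contradicting $o_j^-=1$. Hence each intermediate level satisfies one of
\[
\text{(I)}\quad j\to b\to-j\ \text{ for all }|b|<j,\qquad\qquad\text{(II)}\quad -j\to b\to j\ \text{ for all }|b|>j,
\]
with $o^+_{\pm j}=1$ under (I), and $o^-_{\pm j}=1$ under (II). Under (I), transitivity shows that one index $u$ of level $m$ has $o_u^-=2$, and that $o_{-u}^-=0$. Under (II) we have $o^-_{\pm m}=1$. So the same alternative holds at all intermediate levels.

If it is (II), then transitivity shows in the same way that the indices of level one have $o^+=0$ and $o^+=2$. Naming these $1$ and $-1$ respectively, (II) holds for $j=1$ as well, and $s=P$.

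If it is (I), then $t_{ul}=P$ and $t_{-u,l}=1$ for $|l|<m$. By \eqref{eq:outward}, $c_{l,\pm m}=0$, so Lemma~\ref{lem:ids}(v) applies. For $k=u$, equation \eqref{eq:outer} reads $1=P^{2-\sgn k}$, which is false. For $k=-u$ it reads $P=P^{-\sgn k}$. Hence $u=m$, so (I) holds for $j=m$ as well, and $s=P^{-1}$.
\end{proof}

Name the indices as in Proposition~\ref{prop:type}. We say that $R$ is \emph{normalised} if the label of the negative pairs is $P$ when $s\in\{P^{-1},1\}$, and is $P^{-1}$ when $s=P$. One of $R$ and $R^{-1}$ is always normalised.

\begin{prop}\label{prop:columns}
Let $R$ be normalised. Then $R\ket{a,b}=Q\ket{b,a}$ for $a<0<b$ with $a\neq-b$, and there is a scalar $\eta$ such that
\[
Rz_{-j}=z_j+\omega_{j-1}+\eta\,(z_{-1}-z_1),\qquad\text{for }j=1,\dots,m.
\]
In type $P^{-1}$ we have $\eta\in\{0,1-P\}$, and in the other two types $\eta=0$.
\end{prop}

\begin{proof}
The normalisation ensures that there is no arrow from a negative to a positive index, which is the first claim. Let $H$ be the composition of $R$ with the coordinate projection onto the span of $z_{-1},\dots,z_{-m}$. By \eqref{eq:r}, an element of $\RR_0$ is determined by this projection. So the stated formula is equivalent to $Hz_{-j}=\eta z_{-1}$.

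For $j<m$, apply Lemma~\ref{lem:ids}(iii) to $k=-j$ and $\rho=r_{j+1}-(1-P)r_j$, which has $\rho_j=0$. Since $h_{k,-l}=0$ for negative $l$, we get $Hy=0$, where
\[
y=h_{-j,-j-1}\,z_{-j-1}-(1-P)z_{-j}.
\]
If the label is $P$, then $h_{-j,-j-1}=1-P$, and so $Hz_{-j}$ is independent of $j$. If the label is $P^{-1}$, then $h_{-j,-j-1}=0$, and so $Hz_{-j}=0$ for $j<m$.

In type $1$, Lemma~\ref{lem:ids}(ii) shows that $Hz_{-j}$ is a multiple of $z_{-j}$. Being independent of $j$, it is zero.

In type $P^{-1}$ we have $t_{j,-1}=P$ and $t_{-j,-1}=1$ for $j>1$. By \eqref{eq:outward}, the vector $Rz_{-1}$ has level one, so $Hz_{-1}=\eta z_{-1}$ for some $\eta$. If $\eta\neq1-P$, then $c_{-2,-1}=1-P-\eta\ne0$. The second identity of Lemma~\ref{lem:ids}(i) then gives $1-\eta=c_{-1,-1}=g_{-2,1}\,q_{2,1}=1$.

In type $P$, the index $-m$ has arrows only to negative indices $l$, and for these $Hz_l=0$. So Lemma~\ref{lem:ids}(v) applies with $i=-m$. For $k=m$, equation \eqref{eq:outer} would give $t_{lm}=P^{-2}$, which is false. Thus $k=-m$ and $c_{-m,m}=0$. For $|l|<m$ with $c_{-m,l}\neq0$, equation \eqref{eq:outer} gives $t_{l,-m}=1$, so $l$ is negative. Hence $Hz_{-m}=0$.
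\end{proof}

\section{The Remaining Irreducible Quantum Flag Manifolds}\label{sec:rest}

We now show that no admissible braiding exists outside the quadrics. The module $S^2\CC^n$, for $n\ge3$, has $S^2\CC^3$ as a standard face. The module $\Lambda^2\CC^n$, for $n\geq5$, has $\Lambda^2\CC^5$ as a standard face. It is therefore enough to treat these two modules and the two exceptional ones.

\subsection{Symmetries of a Face}

In each of the four cases, omitting one simple root of $\fk$ gives a grading $W=W_0\oplus W_1\oplus\cdots$, in which $W_0$ is the standard quadric face of Appendix~\ref{app}. Let $R$ be admissible, with restriction $R^0$ to $W_0\otimes W_0$. It maps $W_0\otimes W_1$ into $(W_0\otimes W_1)\oplus(W_1\otimes W_0)$, and we let $\Gamma$ be the second component. We denote the elements of a weight basis of $W_1$ and their weights by the same letters, and define operators $L_{w'w}$ on $W_0$ by
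\[
\Gamma(x\otimes w)=\sum_{w'}w'\otimes L_{w'w}x .
\]

\begin{lem}\label{lem:T}
The operators $T_{w'w}:=\sum_uL_{w'u}\otimes L_{uw}$ commute with $R^0$.
\end{lem}

\begin{proof}
The component of the braid equation from $W_0\otimes W_0\otimes W_1$ to $W_1\otimes W_0\otimes W_0$ is $\Gamma_1\Gamma_2R^0_1=R^0_2\Gamma_1\Gamma_2$. Moreover, $\Gamma_1\Gamma_2(y\otimes w)=\sum_{w'}w'\otimes T_{w'w}y$.
\end{proof}

\subsection{The Quantum Lagrangian Grassmannians}

\begin{prop}\label{prop:lag}
The $U_q(\mathfrak{sl}_3)$-module $S^2\CC^3$ has no admissible braiding.
\end{prop}

\begin{proof}
Index a weight basis by $11,12,22,13,23,33$, and suppose that $R$ is admissible. Here $Q=q^{-2}$. By Lemma~\ref{lem:face}, Lemma~\ref{lem:conic} applies to each of the three faces $\{ii,ij,jj\}$. We write $a,w,d$ for the basis of $W_0$, whose indices are $11,12,22$. The fixed space $\mathcal{K}$ of $R^0$ meets $\RR$ trivially and contains $ww$ and $P\,ad+da$. Its intersection with the span of $wd$ and $dw$ is spanned by $Q\,wd+dw$.

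We first show that $\ket{13,22}$ does not occur in $R\ket{12,23}$. Put $D':=L_{13,13}$, $D:=L_{23,23}$, and $Y:=L_{13,23}$. The first two are diagonal, while $Ya=e_1w$, $Yw=e_2d$, and $Yd=0$. The coefficient in question is $e_2$. By Lemma~\ref{lem:T}, the operator $T=D'\otimes Y+Y\otimes D$ preserves $\mathcal{K}$ and the relations of $W_0$. From
\[
T(P\,ad+da)=e_1(PD_d\,wd+D'_d\,dw)\in\mathcal{K}
\]
we get $e_1D'_d=Qe_1D_d$. Hence $T(ad-da)=e_1D_d(wd-Q\,dw)$ lies in $\RR$. Since $ad-da-ww\in\RR$, it follows that
\[
T(ww)=e_2(D'_w\,wd+D_w\,dw)\in\RR\cap\mathcal{K}=0 .
\]
Suppose that $e_2\neq0$. Then $D_w=D'_w=0$, and $T(aw-Q\,wa)=e_2(D'_a\,ad-QD_a\,da)$. This is a relation with no term $ww$, so it is zero. But $D'_a=g_{11,13}\neq0$ by Lemma~\ref{lem:edge}. Thus $e_2=0$.

Applying this to $R^\sharp$, we see that $\ket{22,13}$ does not occur in $R\ket{12,23}$ either. So
\[
\rho:=(1-R)\ket{12,23}=\lambda\ket{12,23}+\mu\ket{23,12}\in\RR
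\]
for some scalars $\lambda,\mu$. Now $E_2\rho$ is a non-zero multiple of $\lambda\,wd+q\mu\,dw$, and so $\mu=-q^{-3}\lambda$. The coefficients of $ad$ and $da$ in $E_2E_1\rho$ are $q^{-1}\lambda$ and $\mu$, up to a common non-zero factor, and so $\mu=-q^{-1}\lambda$. Therefore $\rho=0$, that is, $R$ fixes $\ket{12,23}$.

By the braid equation, $R_2$ then fixes $R_1R_2\ket{12,23,22}$. Taking the terms with first index $12$, we see that $R$ fixes $h_{23,22}\ket{23,22}+g_{23,22}h_{12,22}\ket{22,23}$. This means that
\[
h_{23,22}=t_{22,23}\,h_{12,22}.
\]
By Lemma~\ref{lem:conic} we may assume, after inverting $R$, that $h_{12,22}=1-P^{-1}$. Then $h_{23,22}\neq0$, so $t_{22,23}=1$ and $h_{23,22}=1-P^{-1}$. However, Lemma~\ref{lem:conic} for the face $\{22,23,33\}$ gives $h_{23,22}\in\{0,1-P\}$, a contradiction.
\end{proof}

\subsection{The Quantum Spinor Varieties and the Exceptional Cases}

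For the three modules that remain, $W_0$ is the vector representation of $U_q(\so_{2m})$ and $W_1$ is a half-spin representation, where $m=3,4,5$ respectively. The weights of $W_0$ are $\pm\e_1,\dots,\pm\e_m$, and those of $W_1$ are the vectors $\frac12(\pm1,\dots,\pm1)$ of a fixed parity.

Let $x$ and $w$ be weights of $W_0$ and $W_1$. If $(x,w)=\frac12$, they are adjacent. If $(x,w)=-\frac12$, then $\nu:=x+w$ is a half-spin weight of the other parity. For each such $\nu$ put
\[
\Sigma_\nu:=\{2\nu_i\e_i\mid i=1,\dots,m\},\qquad\Phi_\nu:=\Sigma_\nu\cup(\nu-\Sigma_\nu).
\]
The weights of $W\otimes W$ form three Weyl orbits, of multiplicities $1$, $2$, and $2m$. The weights of $W$ occurring in the decompositions of a weight of multiplicity $2m$ thus form a face conjugate to that of $W_0$. In particular $\Phi_\nu$ is such a face, and by Lemma~\ref{lem:face} the results of \textsection\ref{sec:quad} apply to it. A weight of $W_0$ is higher than every adjacent weight of $W_1$. So we can index $\Phi_\nu$ in such a way that $\Sigma_\nu$ has the negative indices, with its lowest element having index $-1$.

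\begin{lem}\label{lem:W0}
Let $R$ be admissible. If $m\geq4$, then $R$ has type $P^{-1}$ on $W_0$. If $m=3$, then this holds for at least one of $R$ and $R^\sharp$, and it holds for both if $R$ has type $P^{-1}$ on the face
\[
\Psi:=\{12,14,24,15,25,45\}.
\]
\end{lem}

\begin{proof}
In any of our quadric faces, Proposition~\ref{prop:type} gives $s_{ab}=P^{-1}$ for $a<b\le-2$.

Let $m\geq4$, and choose $\nu$ with $\nu_1>0$ and $\nu_2,\nu_3<0$. The lowest element of $\Sigma_\nu$ is $-\e_2$, so $s_{\e_1,-\e_3}=P^{-1}$. In $W_0$, the weights $\e_1$ and $-\e_3$ have indices $-m$ and $m-2\geq2$. So the type on $W_0$ is $P^{-1}$.

Let $m=3$, and index the weights of $\Lambda^2\CC^5$ by pairs $ij$, so that $W_0=\Lambda^2\CC^4$. Applied to $\Psi$, Proposition~\ref{prop:type} shows that $s_{14,15}=s_{24,25}$, and that at least one of $s_{14,24}$ and $s_{14,15}$ is $P^{-1}$. In type $P^{-1}$ both are. The symmetry $\sharp$ acts on indices by $i\mapsto6-i$, so it interchanges $s_{14,24}$ and $s_{24,25}$. It therefore suffices to show that $s_{14,24}=P^{-1}$ implies type $P^{-1}$ on $W_0$. Now $23$ and $24$ are the two highest weights of the face omitting the index $1$, so $s_{23,24}=P^{-1}$. In $W_0$, the weights $14$ and $23$ have indices $\pm1$, and $24$ has index $2$. Hence one of $s_{14,24}$ and $s_{23,24}$ is the type on $W_0$.
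\end{proof}

\begin{prop}\label{prop:spin}
None of the three modules has an admissible braiding.
\end{prop}

\begin{proof}
Suppose that $R$ is admissible. By Lemma~\ref{lem:W0} we may assume that it has type $P^{-1}$ on $W_0$. We will show that $R^0$ is a $U_q(\so_{2m})$-module map, contradicting Proposition~\ref{prop:nocov} for the quadric of dimension $2m$.

\smallskip
\emph{Step 1: normalisation.} Every pair $a<b$ in $\Sigma_\nu$ has $s_{ab}=P^{-1}$. So our indexing of $\Phi_\nu$ is one for which Proposition~\ref{prop:type} holds, and the type on $\Phi_\nu$ equals $s_{xw}$ for any adjacent $x\in\Sigma_\nu$ and $w\in\nu-\Sigma_\nu$. If $\nu$ and $\nu'$ differ in two coordinates, then $\Phi_\nu$ and $\Phi_{\nu'}$ share such a pair, as $m\geq3$. Hence the type is the same for all $\nu$. All pairs in $W_0$ have the same label. After inverting $R$ if necessary, it is therefore normalised on every $\Phi_\nu$. Let $\eta_\nu$ be the scalar given by Proposition~\ref{prop:columns}.

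If $m=3$, then $\Psi$ is one of the faces $\Phi_\nu$, and we claim that its scalar $\eta$ can be assumed to vanish. This is automatic unless the type on $\Psi$ is $P^{-1}$. In that case $R^\sharp$ satisfies the same assumptions as $R$, by Lemma~\ref{lem:W0} and because $\sharp$ preserves the type and label on $\Psi$. By Proposition~\ref{prop:columns}, exactly one of $\ket{15,24}$ and $\ket{24,15}$ occurs in $R\ket{14,25}$, and it is the first precisely when $\eta=0$. The map $J$ of \textsection\ref{ss:adm} fixes the line of $\ket{14,25}$ and interchanges the other two lines. So $\eta=0$ for one of $R$ and $R^\sharp$.

\smallskip
\emph{Step 2: comparison with a module map.} By \textsection\ref{ss:euclid}, the relations lying in $(W_0\otimes W_1)\oplus(W_1\otimes W_0)$ are the vectors $y-\tau y$, for a linear map $\tau:W_0\otimes W_1\to W_1\otimes W_0$. Explicitly, $\tau(x\otimes w)=Q\,w\otimes x$ for adjacent weights, and $\tau z_{-j}=z_j+\omega_{j-1}$ in each $\Phi_\nu$. As $\RR$ is a submodule, $\tau$ is a $U_q(\so_{2m})$-module map. Let $L^\tau_{w'w}$ be its entries.

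Every adjacent pair $x,w$ lies in some $\Phi_\nu$, so Proposition~\ref{prop:columns} shows that $\Gamma=\tau$ on these pairs. It also gives $\Gamma z_{-j}=\tau z_{-j}-\eta_\nu z_1$ in $\Phi_\nu$. Write $w(\nu)$ for the weight of index $1$ in $\Phi_\nu$. We draw two conclusions. First, $L_{w'w}=0$ unless $w'\geq w$ in the dominance order. Second, $L_{w'w}=L^\tau_{w'w}$ unless $w'=w(\nu)$ for some $\nu$ with $\eta_\nu\neq0$.

By the first conclusion, $T_{ww}=L_{ww}\otimes L_{ww}$, and this operator preserves the relations of $W_0$. Each level of $W_0$ has one weight adjacent to $w$, on which $L_{ww}$ acts by $Q$. On the other weight $x$ of that level, it acts by $1-\eta_{x+w}$ if $x$ is the lowest element of $\Sigma_{x+w}$, and by $1$ otherwise. Applying $T_{ww}$ to the relations $u_{j+1}$ and using Lemma~\ref{lem:top}, we see that these last $m$ eigenvalues are equal.

Let $w_+$ be the highest weight of $W_1$. If $w\neq w_+$, then $w_i<0$ for some $i<m$. The weight $x=\e_i$ is not lowest in $\Sigma_{x+w}$, since this set contains $\e_m$ or $-\e_m$. So the common eigenvalue is $1$, and $\eta_\nu=0$ whenever $w(\nu)\neq w_+$. If $m=3$, the common eigenvalue is $1$ for $w_+=15$ as well, by Step~1. Thus
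\begin{equation}\label{eq:rows}
L_{w'w}=L^\tau_{w'w},\qquad\text{if }w'\neq w_+\text{ or }m=3 .
\end{equation}

\smallskip
\emph{Step 3: covariance of $R^0$.} Let $\alpha$ be a simple root of $\so_{2m}$, with generators $F$ and $K$. There are $2^{m-3}$ disjoint pairs of weights $w$ and $w'=w+\alpha$ in $W_1$. Choose one, with $w'\ne w_+$ if $m\geq4$. As $\alpha$ is simple,
\[
T_{w'w}=L_{w'w'}\otimes L_{w'w}+L_{w'w}\otimes L_{ww}.
\]
By \eqref{eq:rows}, both $T_{w'w'}$ and $T_{w'w}$ are entries of the module map $\tau_1\tau_2$. Scale the basis so that $Fw'=w$, and note that $K^{-1}w'=Qw'$. For $y\in W_0\otimes W_0$, compare the coefficients of $w'$ in $\tau_1\tau_2F(y\otimes w')$ and in $F\tau_1\tau_2(y\otimes w')$. This gives
\[
T_{w'w'}F+T_{w'w}K^{-1}=Q\,FT_{w'w'} .
\]
The operator $L^\tau_{w'w'}$ acts on weight $x$ by $Q^{(x,w')+1/2}$, so $T_{w'w'}$ is invertible and $T_{w'w'}F=Q^{-1}FT_{w'w'}$. Hence, on $W_0\otimes W_0$,
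\[
F=(Q-Q^{-1})^{-1}\,T_{w'w}K^{-1}T_{w'w'}^{-1}.
\]
By Lemma~\ref{lem:T}, this commutes with $R^0$.

So $R^0$ is a lowest weight vector of weight zero in the finite-dimensional module $\mathrm{End}(W_0\otimes W_0)$. It is therefore invariant, which is the required contradiction.
\end{proof}

\subsection{The Classification}

Theorems~\ref{thm:covariant} and \ref{thm:quadric} provide presentations for the Grassmannians and the quadrics. Propositions~\ref{prop:lag} and \ref{prop:spin}, together with restriction to faces, exclude all other cases.

\begin{thm}\label{thm:main}
Let $\OO_q(G/L_S)$ be any irreducible quantum flag manifold. Then $\Lambda_q(V)$ has a weight-preserving Nichols presentation if and only if $G/L_S$ is a Grassmannian or a quadric.
\end{thm}

\begin{remark}
The only property of a Nichols presentation used in the non-existence proofs is $\ker(1+\sigma)=S^2_qV$. So in the excluded cases no braiding of the stated kind gives even the correct quadratic relations. We make no claim about braidings which do not commute with the maximal torus.
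\end{remark}

\appendix

\section{Table of Cotangent Modules}\label{app}

We list the irreducible flag manifolds other than the Grassmannians: the quadrics $\mathbf{Q}_N$ of dimension $N$, the Lagrangian Grassmannians $\mathbf{L}_n$, the spinor varieties $\mathbf{S}_n$, the Cayley plane $\mathbb{OP}^2$, and the Freudenthal variety $\mathbf{F}$. Recall that $\mathbf{L}_2\simeq\mathbf{Q}_3$ and $\mathbf{S}_4\simeq\mathbf{Q}_6$, and that $\mathbf{Q}_4$ is a Grassmannian. Both $V$ and $W$ are isomorphic to the listed module, up to a diagram automorphism of $\fk$. Irreducible modules are denoted by partitions in type $A$, and by their dimensions in the last two rows.

\medskip
\begin{center}
{\small\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G/L_S$ & $\fk$ & module & exterior square & symmetric square & quadric face\\
\hline
$\mathbf{Q}_N$, $N\geq3$, $N\neq4$ & $\so_N$ & $\CC^N$ & adjoint & traceless $\oplus\ \CC$ & $\mathbf{Q}_N$\\
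$\mathbf{L}_n$, $n\geq3$ & $\mathfrak{sl}_n$ & $S^2\CC^n$ & $(3,1)$ & $(4)\oplus(2,2)$ & $\mathbf{Q}_3$\\
$\mathbf{S}_n$, $n\geq5$ & $\mathfrak{sl}_n$ & $\Lambda^2\CC^n$ & $(2,1,1)$ & $(2,2)\oplus(1^4)$ & $\mathbf{Q}_6$\\
$\mathbb{OP}^2$ & $\so_{10}$ & $16$ & $120$ & $126\oplus10$ & $\mathbf{Q}_8$\\
$\mathbf{F}$ & $\mathfrak{e}_6$ & $27$ & $351$ & $351'\oplus27^*$ & $\mathbf{Q}_{10}$\\
\hline
\end{tabular}}
\end{center}

\end{document}
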